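\documentclass[pra,preprint,amsmath,amssymb]{revtex4}
\begin{document}

\title{Exact phase boundaries of Bose-Einstein ferromagnetism in charged spinor condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu's phenomenological theory predicts that the magnetic moment $\mu$ of neutral spin-1 bosons magnetizes their condensate up to a spin-exchange coupling $\mu_0\mu^2$. It leaves open the case of charged bosons, where the Meissner effect opposes the magnetization. We treat any charge $q$ and integer spin $F$, allowing all three-dimensional textures and magnetic fields. For a positive $g$ factor the boundary is exactly $\mu_0(\mu-\mu_q)_+^2/F^2$, with $\mu_q=\hbar q/2m$. We also find the exact boundary of collapse, and show that in the London limit the uniform ferromagnet gives way to a helix precisely at $|\mu|=\sqrt{2F}\mu_q$.
\end{abstract}

\maketitle

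A condensate of bosons with spin $F$ has a $(2F+1)$-component order parameter and can be magnetic as well as superfluid. For $F=1$ and contact forces, it is ferromagnetic or polar according to the sign of the spin-exchange coupling $\beta_s$~\cite{ho}. Even without that coupling, a polarized state is among the ground states~\cite{el}.

Gu~\cite{gu} proposed that the field of the particles' own magnetic moments selects the polarized state, and so explains Bose-Einstein ferromagnetism (BEF). By comparing uniform states of neutral spin-1 bosons, he found that the phase boundary moves from zero to $\mu_0\mu^2$, where $\mu$ is the moment of one particle. Later work on neutral gases included the full dipole interaction and the textures it produces~\cite{yi,kjall}. For charged bosons, Gu noted that BEF must compete with the Meissner effect, and he left the ground state as an open question.

Several parts of that question have been studied since. Jian, Qin, and Gu found a crossover from diamagnetism to paramagnetism for a gas in a prescribed uniform field~\cite{jian}. Closest to our work, Berezhiani, Gabadadze, and Pirtskhalava used the $F=1$ version of the functional below for condensed deuterons. They found the polar state stable against small oscillations when $\beta_s\ge0$ and $|\mu|\le\mu_q$~\cite{bgp}. Here $\mu_q=\hbar q/2m$ is the magneton of a particle of charge $q$ and mass $m$. Bedaque, Buchoff, and Cherman compared the uniform phases of the same liquid and set nonuniform ones aside~\cite{bbc}. In triplet superconductors, a large Zeeman coupling is known to produce spontaneous vortices~\cite{kr} and antiscreening vortex lattices~\cite{olesen2}. These works treat particular states or small perturbations. To our knowledge, the boundaries of the global minimum have not been determined.

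Here we determine them by proving lower bounds that hold for every state and constructing states that reach them. For $\mu\ge0$, the unmagnetized condensate is a ground state if and only if
\begin{equation}
\beta_s\ \ge\ (\beta_s)_c=\frac{\mu_0}{F^2}\,(\mu-\mu_q)_+^2 ,
\label{main}
\end{equation}
where $x_+=\max(x,0)$. Gu's boundary is the case $q=0$, $F=1$. We then locate the collapse of the condensate and solve the ferromagnetic side in the London limit.

We first set up the free energy, in units with $\hbar=2m=\mu_0=1$, so that $\mu_q=q$. Let $F\ge1$ be an integer, and write
\[
n=\Psi^\dagger\Psi,\qquad {\bf S}=\Psi^\dagger{\bf F}\Psi,\qquad
{\bf D}=\nabla-iq{\bf A},\qquad {\bf B}=\nabla\times{\bf A}.
\]
Note that $|{\bf S}|\le Fn$. The free energy density is
\begin{equation}
f_t=|{\bf D}\Psi|^2-\alpha n+\frac\beta2n^2+\frac{\beta_s}2S^2
+\frac12B^2-\frac\mu F\,{\bf B}\cdot{\bf S},
\label{ft}
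\end{equation}
with $\alpha,\beta>0$. The last two terms are the magnetic terms of Ref.~\cite{gu}, with the internal field now a Maxwell field that also acts on the charge. Reversing ${\bf A}$, $q$, and $\mu$ together changes nothing, so we take $q>0$ and recover $q=0$ afterwards. Then $\mu>0$ means a positive $g$ factor.

By a {\sl state} we mean a smooth pair $(\Psi,{\bf A})$ that is periodic, up to gauge transformations, with respect to some three-dimensional lattice. The cell may have any size and shape, and the flux through it is free, as appropriate to zero applied field. A bar denotes the cell average. We put $f=\overline{f_t}$, and $f_{\min}$ is the infimum of $f$ over all states and lattices. A state is {\sl uniform} if ${\bf D}\Psi=0$ and ${\bf B}=0$.

The lower bound rests on a comparison of the kinetic and Zeeman energies. Regard $X_a=D_a\Psi$ as a vector $X$ in the product of a spin-1 space (the index $a$) and the spin-$F$ space. On this product define
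\[
(KX)_a=-i\epsilon_{abc}F_cX_b ,
\]
with repeated indices summed. Since $(L_c)_{ab}=-i\epsilon_{abc}$ are the spin-1 matrices, $K={\bf L}\cdot{\bf F}$. Its eigenvalues are $F$, $-1$, and $-F-1$, for total spin $F+1$, $F$, and $F-1$. The product rule and $\epsilon_{abc}D_aD_b=-iqB_c$ give
\[
\partial_a\left(-i\epsilon_{abc}\Psi^\dagger F_cD_b\Psi\right)
=X^\dagger KX-q\,{\bf B}\cdot{\bf S}.
\]
The bracket is gauge invariant and hence periodic. Therefore
\begin{equation}
\overline{X^\dagger KX}=q\,\overline{{\bf B}\cdot{\bf S}} .
\label{id}
\end{equation}
Now split the moment as $\mu=\kappa Fq+\nu$. Using Eq.~(\ref{id}) and completing the square in ${\bf B}$, we obtain
\begin{subequations}
\label{sos}
\begin{align}
f&=\overline{X^\dagger(1-\kappa K)X}
+\frac12\,\overline{\left|{\bf B}-\frac\nu F{\bf S}\right|^2}+\overline V,\\
V&=-\alpha n+\frac\beta2n^2+\frac12\left(\beta_s-\frac{\nu^2}{F^2}\right)S^2 .
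\end{align}
\end{subequations}
The first term is nonnegative whenever
\begin{equation}
-\frac1{F+1}\le\kappa\le\frac1F .
\label{kap}
\end{equation}
This is a Bogomolny-type rearrangement~\cite{bog}, of the kind used for planar $W$ condensates by Ambj{\o}rn and Olesen~\cite{ao}. The value $1/F$ is familiar as the $g$ factor of Galilean wave equations for arbitrary spin~\cite{hh}.

In (I) and (II) below we assume $\mu\ge0$ and choose
\[
\kappa=\frac{\min(\mu,q)}{Fq},\qquad \nu=(\mu-q)_+ .
\]
Then Eq.~(\ref{kap}) holds, so $f\ge\overline V$ for every state. Also $(\beta_s)_c=\nu^2/F^2$.

(I) {\sl The boundary of the unmagnetized state}. A uniform state with ${\bf S}=0$ and $n=n_0\equiv\alpha/\beta$ has free energy $f_0=-\alpha^2/2\beta$. For $F=1$ it is the polar state. If $\beta_s\ge(\beta_s)_c$, then $V\ge f_0$ at every point, so $f_{\min}=f_0$.

For $\beta_s>(\beta_s)_c$ there are no other minimizers. Indeed, $f=f_0$ in Eq.~(\ref{sos}) forces $n=n_0$, ${\bf S}=0$, and ${\bf B}=0$. Equation (\ref{ft}) then gives ${\bf D}\Psi=0$.

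It remains to show that $f_{\min}<f_0$ whenever $\beta_s<(\beta_s)_c$. If $\beta_s<0$, a uniform polarized state of density $n_0$ does this. If $0\le\beta_s<(\beta_s)_c$, then $\mu>q$, and we use a spin-density wave with only two nonzero components:
\begin{equation}
\Psi_{\pm F}=\sqrt{\frac{n_0(1\pm u)}2},\qquad
u=\sin2\theta\cos kx,\qquad
{\bf A}=\frac{B_0}k\sin kx\ \hat{\bf y},
\label{sdw}
\end{equation}
where $0<\theta<\pi/4$. Its density is $n_0$ everywhere. Because $F_x$ and $F_y$ do not connect the levels $\pm F$, we have ${\bf S}=Fn_0u\,\hat{\bf z}$. The field is ${\bf B}=B_0\cos kx\,\hat{\bf z}$. Since $\Psi$ is real,
\[
|{\bf D}\Psi|^2=\frac{n_0u'^2}{4(1-u^2)}+q^2n_0A^2 .
\]
The average of $(1-u^2)^{-1}$ is $1/\cos2\theta$, so that of $u'^2/(1-u^2)$ is $k^2(1-\cos2\theta)$. Hence
\[
f-f_0=\frac{n_0k^2}2\sin^2\theta+\frac{q^2n_0B_0^2}{2k^2}+\frac{B_0^2}4
-\frac{\mu n_0B_0}2\sin2\theta+\frac{\beta_sF^2n_0^2}4\sin^22\theta .
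\]
Take $\theta$ small enough that $\mu\cos\theta>q$, and set
\[
B_0=n_0\sin2\theta\left(\mu-\frac q{\cos\theta}\right),\qquad
k^2=\frac{qB_0}{\sin\theta}.
\]
The result, with no expansion in the amplitude, is
\begin{equation}
f-f_0=\frac{n_0^2\sin^22\theta}4
\left[F^2\beta_s-\left(\mu-\frac q{\cos\theta}\right)^2\right].
\label{fsdw}
\end{equation}
This is negative for small $\theta$ whenever $\beta_s<(\beta_s)_c$. Equation (\ref{main}) is proved.

For $0\le\beta_s<(\beta_s)_c$, Eq.~(\ref{ft}) shows that every state with $f<f_0$ has $\overline{{\bf B}\cdot{\bf S}}>0$. Thus BEF survives in this window, with a spontaneous field, but in a nonuniform state. As $\theta\to0$, the wave number of Eq.~(\ref{sdw}) tends to
\begin{equation}
k=\lambda^{-1}\sqrt{\mu/\mu_q-1},
\end{equation}
where $\lambda=(2q^2n)^{-1/2}$ is the London length.

(II) {\sl The Meissner ferromagnet and the boundary of collapse}. Define
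\begin{equation}
\delta=\beta+F^2\beta_s-\nu^2 .
\end{equation}
We show that $f$ is bounded below if and only if $\delta>0$. For $\beta_s>(\beta_s)_c$ both statements hold by (I), so let $\beta_s\le(\beta_s)_c$. Then $|{\bf S}|\le Fn$ gives $V\ge-\alpha n+\delta n^2/2$, and
\begin{equation}
f_{\min}\ge-\frac{\alpha^2}{2\delta}\qquad(\delta>0).
\label{low}
\end{equation}

If $\mu\le q$, a uniform polarized state has exactly $f=-\alpha n+\delta n^2/2$. It attains Eq.~(\ref{low}) for $\delta>0$, and it makes $f$ unbounded below for $\delta\le0$. For $\beta_s<0$ and $\delta>0$, equality in Eq.~(\ref{low}) requires $n=\alpha/\delta$, $|{\bf S}|=Fn$, and ${\bf B}=0$, and then ${\bf D}\Psi=0$. The ground state is a uniform ferromagnet that expels its own field.

If $\mu>q$, we use Olesen's periodic solution of the Liouville equation~\cite{olesen1,olesen2}. Let $\sigma$ and $\wp$ be the Weierstrass functions of a fixed lattice in the variable $\xi=x+iy$. The functions $P=\sigma^2\wp$ and $Q=\sigma^2$ are entire and have no common zero. With $\phi=\ln(|P|^2+|Q|^2)$, set
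\begin{equation}
\Psi_F=\frac2{\sqrt{q\nu}}\,(P'Q-PQ')\,e^{-\phi},\qquad
q{\bf A}=(-\partial_y\phi,\partial_x\phi,0),
\label{liou}
\end{equation}
and let the other components vanish. A lattice translation multiplies $P$ and $Q$ by a common factor $e^h$, with $h$ holomorphic. It therefore acts on Eq.~(\ref{liou}) as the gauge transformation with phase $2\,{\rm Im}\,h$, so Eq.~(\ref{liou}) is a state.

Since $D_x+iD_y=2e^{-\phi}\partial_{\bar\xi}e^{\phi}$, we have $D_y\Psi=iD_x\Psi$, and also $D_z\Psi=0$. Thus $X$ has the maximal weights $L_z=1$ and $F_z=F$, and $KX=FX$. Moreover,
\[
qB_z=\nabla^2\phi=4|P'Q-PQ'|^2e^{-2\phi}=q\nu n .
\]
The first two terms of Eq.~(\ref{sos}) both vanish, leaving
\begin{equation}
f=-\alpha\overline n+\frac12\beta_A\delta\,\overline n^{\,2},\qquad
\beta_A=\overline{n^2}/\overline n^{\,2}.
\end{equation}
Replacing $P(\xi),Q(\xi)$ by $P(L\xi),Q(L\xi)$ multiplies $\overline n$ by $L^2$ and leaves the pure number $\beta_A$ unchanged. Hence $f_{\min}=-\infty$ for $\delta\le0$, while $f_{\min}\le-\alpha^2/(2\beta_A\delta)$ for $\delta>0$. In ordinary units, the exact stability condition is
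\begin{equation}
\beta+F^2\beta_s>\mu_0(\mu-\mu_q)_+^2 .
\label{stab}
\end{equation}
Liouville solutions play a similar role in the stability of planar anyon gases~\cite{aln}.

(III) {\sl The helical ferromagnet}. Here $\mu$ may have either sign. Put
\[
\nu_*=\bigl(|\mu|-\sqrt{2F}\,q\bigr)_+ .
\]
First consider {\sl saturated} states, $\Psi=\sqrt n\,\zeta$ with $n$ constant, $\zeta^\dagger{\bf F}\zeta=F{\bf s}$, and $|{\bf s}|=1$. Then $\zeta$ is a spin coherent state. With the real vector ${\bf j}=i\zeta^\dagger{\bf D}\zeta$, the kinetic energy and the Mermin-Ho relation~\cite{mh} read
\begin{subequations}
\label{merm}
\begin{align}
|{\bf D}\zeta|^2&=j^2+\frac F2|\nabla{\bf s}|^2,\\
(\nabla\times{\bf j})_c&=qB_c-\frac F2\epsilon_{abc}\,
{\bf s}\cdot(\partial_a{\bf s}\times\partial_b{\bf s}).
\end{align}
\end{subequations}
The key point is that the last term becomes a divergence when contracted with $s_c$. Indeed, $\partial_a{\bf s}\times\partial_b{\bf s}$ is parallel to ${\bf s}$, so
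\[
\epsilon_{abc}s_c\,{\bf s}\cdot(\partial_a{\bf s}\times\partial_b{\bf s})
=\epsilon_{abc}(\partial_a{\bf s}\times\partial_b{\bf s})_c
=(\nabla\cdot{\bf s})^2-\partial_as_b\,\partial_bs_a=\nabla\cdot{\bf W},
\]
with ${\bf W}={\bf s}\,\nabla\cdot{\bf s}-({\bf s}\cdot\nabla){\bf s}$. This is the saddle-splay term of liquid crystals~\cite{ericksen}. It follows that
\begin{align*}
q\,{\bf B}\cdot{\bf s}&={\bf j}\cdot\nabla\times{\bf s}
+\nabla\cdot\left({\bf j}\times{\bf s}+\tfrac F2{\bf W}\right),\\
|\nabla{\bf s}|^2&=|\nabla\times{\bf s}|^2+(\nabla\cdot{\bf s})^2-\nabla\cdot{\bf W}.
\end{align*}
Combining these, we find for either sign
\begin{equation}
|{\bf D}\zeta|^2=\pm\sqrt{2F}\,q\,{\bf B}\cdot{\bf s}
+\left|{\bf j}\mp\sqrt{F/2}\;\nabla\times{\bf s}\right|^2
+\frac F2(\nabla\cdot{\bf s})^2+\nabla\cdot{\bf Y}_\pm ,
\label{sat}
\end{equation}
where
\[
{\bf Y}_\pm=-\tfrac F2{\bf W}\mp\sqrt{2F}\left({\bf j}\times{\bf s}+\tfrac F2{\bf W}\right).
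\]
These vectors are gauge invariant and obey $|{\bf Y}_\pm|\le C_F|{\bf D}\zeta|$, with $C_F$ depending only on $F$.

Denote the kinetic and magnetic part of $f_t$ by
\[
w_0=|{\bf D}\Psi|^2+\frac12B^2-\frac\mu F{\bf B}\cdot{\bf S}.
\]
A convex combination of the two identities (\ref{sat}) cancels any part of $\mu$ up to $\sqrt{2F}q$ in magnitude. Completing the square in ${\bf B}$ for the rest gives
\begin{equation}
w_0\ge-\frac12\nu_*^2n^2+n\,\nabla\cdot{\bf Y},\qquad |{\bf Y}|\le C_F|{\bf D}\zeta| .
\label{loc}
\end{equation}
Every saturated state thus has $\overline{w_0}\ge-\nu_*^2n^2/2$.

For $\nu_*=0$ the uniform ferromagnet attains this bound. For $\nu_*>0$ take the helix
\begin{equation}
\zeta=e^{-ikzF_z}\zeta_x,\qquad {\bf s}=(\cos kz,\sin kz,0),\qquad
{\bf A}=-\frac{B_0}k\,{\bf s},
\label{helix}
\end{equation}
where $F_x\zeta_x=F\zeta_x$. It has ${\bf B}=B_0{\bf s}$ and $|{\bf D}\zeta|^2=Fk^2/2+q^2B_0^2/k^2$. The choice
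\[
B_0={\rm sgn}(\mu)\,\nu_*n,\qquad k^2=\sqrt{2/F}\,q|B_0|
\]
gives $w_0=-\nu_*^2n^2/2$. The helix is therefore an exact minimizer among all saturated states of the same density. In particular, for $|\mu|>\sqrt{2F}q$ the uniform ferromagnet is never a ground state. Helices are known as trial states for superconductors with separate localized moments~\cite{bv}; here the condensate itself carries the moment.

We now remove the restriction to saturated states, so that vortex cores and unpolarized regions are allowed. The London limit is
\[
\Lambda_1\equiv\beta+F^2\beta_s\to\infty,\qquad \Lambda_2\equiv-\beta_s\to\infty,
\]
at fixed $n_1=\alpha/\Lambda_1$. Measured from the uniform ferromagnet, the free energy density is
\[
w=f_t+\frac{\alpha^2}{2\Lambda_1}
=w_0+\frac{\Lambda_1}2(n-n_1)^2+\frac{\Lambda_2}2(F^2n^2-S^2).
\]
We claim that, with the infimum taken over {\sl all} states,
\begin{equation}
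\inf\overline w\ \longrightarrow\ -\frac12\nu_*^2n_1^2 .
\label{london}
\end{equation}

The states just constructed give the upper bound. Suppose the lower bound fails. Then some sequence of couplings and states has $\overline w\le-\nu_*^2n_1^2/2-\varepsilon$, with a fixed $\varepsilon>0$. Fix $R>2$. For each state there is a ball of radius $R$ on which the mean of $w$ is at most $\overline w$. Translate it to the origin and call it $\Omega$. Since
\[
\left|\frac\mu F{\bf B}\cdot{\bf S}\right|\le\frac14B^2+2\mu^2(n-n_1)^2+2\mu^2n_1^2,
\]
we have, once $\Lambda_1\ge8\mu^2$,
\begin{equation}
\int_\Omega\left[|{\bf D}\Psi|^2+\frac{B^2}4+\frac{\Lambda_1}4(n-n_1)^2
+\frac{\Lambda_2}2(F^2n^2-S^2)\right]\le2\mu^2n_1^2|\Omega| .
\label{apr}
\end{equation}

Choose the gauge in which $\nabla\cdot{\bf A}=0$ in $\Omega$ and the normal component of ${\bf A}$ vanishes on its surface. In this gauge $\|{\bf A}\|_{H^1}\le C_R\|{\bf B}\|_{L^2}$~\cite{gr}. Both ${\bf A}$ and $\Psi$ are then bounded in $L^4$, so $\Psi$ is bounded in $H^1$. Along a subsequence they converge weakly in $H^1$ and strongly in $L^4$. Consequently ${\bf D}\Psi$ and ${\bf B}$ converge weakly in $L^2$, while $n$ and ${\bf S}$ converge strongly in $L^2$. By Eq.~(\ref{apr}) the limit is saturated, with $n=n_1$. By lower semicontinuity it obeys
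\begin{equation}
\int_\Omega w_0\le\left(-\frac12\nu_*^2n_1^2-\varepsilon\right)|\Omega|,\qquad
\int_\Omega|{\bf D}\Psi|^2\le2\mu^2n_1^2|\Omega| .
\label{contra}
\end{equation}

Equation (\ref{loc}) holds for this limit in the sense of distributions. To see this, note that the formulas for $\nabla\cdot{\bf W}$ and
\[
\nabla\times(i\zeta^\dagger\nabla\zeta)=i\nabla\zeta^\dagger\times\nabla\zeta
\]
extend to all $H^1$ fields by smooth approximation. The remaining steps in Eq.~(\ref{merm}) are pointwise algebra. The product rule for ${\bf j}\times{\bf s}$ follows by mollifying ${\bf s}\in H^1\cap L^\infty$, because ${\bf j}\in L^2$ and $\nabla\times{\bf j}\in L^1$.

Test Eq.~(\ref{loc}) with a smooth cutoff $0\le\chi\le1$ that is supported in $\Omega$, equals 1 for $r\le R-1$, and has $|\nabla\chi|\le2$. For the part $(1-\chi)w_0$, use $w_0\ge-\mu^2n_1^2/2$. The Schwarz inequality and the second bound in Eq.~(\ref{contra}) give $\int|\nabla\chi||{\bf Y}|\le CR^{5/2}$. Hence
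\[
\int_\Omega w_0\ge-\frac12\nu_*^2n_1^2|\Omega|-C'R^{5/2},
\]
with $C'$ independent of $R$. For large $R$ this contradicts Eq.~(\ref{contra}), which proves Eq.~(\ref{london}).

The order parameter follows as well. Take states with $\overline w-\inf\overline w\to0$ and use them as trial states at $\mu\pm\eta$. Applying Eq.~(\ref{london}) and then letting $\eta\to0$ gives
\[
\overline{{\bf B}\cdot{\bf S}}/F\to{\rm sgn}(\mu)\,\nu_*n_1^2 .
\]
In the London limit this quantity is zero up to $|\mu|=\sqrt{2F}\mu_q$ and grows linearly beyond.

Table~I collects the phase diagram. Equations (\ref{main}) and (\ref{stab}) do not involve $\alpha$. They apply both to the Ginzburg-Landau functional near $T_c$ and to the Gross-Pitaevskii functional at $T=0$, each with its own coefficients. Equation (\ref{main}) is also unchanged if the Coulomb energy of density fluctuations is added. That energy is nonnegative, and it vanishes for all the trial states in (I).

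\begin{table}
\caption{Phase diagram for $q>0$, $\mu\ge0$, and $\delta>0$. ``Nonuniform'' means that $f_{\min}$ lies below the free energy of every uniform state. All states near the minimum then have $\overline{{\bf B}\cdot{\bf S}}>0$.}
\begin{ruledtabular}
\begin{tabular}{lll}
Exchange & Moment & Ground state\\ \hline
$\beta_s>(\beta_s)_c$ & any & uniform, ${\bf S}=0$\\
$0\le\beta_s<(\beta_s)_c$ & $\mu>\mu_q$ & nonuniform\\
$\beta_s<0$ & $\mu\le\mu_q$ & uniform ferromagnet, ${\bf B}=0$\\
$\beta_s<0$ & $\mu>\sqrt{2F}\mu_q$ & nonuniform\\
London limit & $\mu\le\sqrt{2F}\mu_q$ & energy of the uniform ferromagnet\\
London limit & $\mu>\sqrt{2F}\mu_q$ & energy of the helix (\ref{helix})\\
\end{tabular}
\end{ruledtabular}
\end{table}

The neutral theory is recovered as $q\to0$. For $\beta_s\le(\beta_s)_c$ and $\delta>0$, Eq.~(\ref{low}) and the states in (III) give
\begin{equation}
-\frac{\alpha^2}{2(\beta+F^2\beta_s-\nu^2)}\le f_{\min}\le
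-\frac{\alpha^2}{2(\beta+F^2\beta_s-\nu_*^2)} .
\end{equation}
For $F=1$, both sides tend to Gu's ferromagnetic free energy, which is thus confirmed against all textures. The neutral boundary $(c_2)_c=\mu_0\mu^2/3$ of Ref.~\cite{kjall} is the same result in another convention. That work uses the traceless dipole kernel, whereas Eq.~(\ref{ft}) includes the Fermi contact term, so that $\beta_s=c_2+2\mu_0\mu^2/3$.

The thresholds have a simple origin. In a field $B$, a polarized boson gains the Zeeman energy $\mu B$, but in the lowest Landau level it pays the zero-point energy $\mu_qB$. Equation (\ref{id}) shows that no texture can pay less. Only the excess moment $\mu-\mu_q$ is left to drive BEF. The wave (\ref{sdw}) approaches this minimal cost at constant density by being weakly polarized. The lattice (\ref{liou}) reaches it at full polarization by modulating the density. If constant density and full polarization are both imposed, the least possible cost rises to $\sqrt{2F}\mu_qB$.

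As an example, the deuteron has $F=1$, $\mu=0.857\mu_N$, and $\mu_q=0.500\mu_N$, where $\mu_N$ is the nuclear magneton. With these bare values, its charge shrinks the BEF window to about $17\%$ of the neutral width. Since $\mu/\mu_q=1.71$ exceeds $\sqrt2$, the uniform ferromagnet considered in Ref.~\cite{bbc} is never the ground state of Eq.~(\ref{ft}). The helix has the same uniform density and a lower energy, and its pitch is about $14\lambda$. A condensate of $^{14}$N nuclei, with $\mu/\mu_q=0.80$, has no BEF window at all.

Some questions remain. Like those of Ref.~\cite{gu}, our results concern the bulk mean-field functional. We have not determined the optimal texture inside the BEF window or the order of the transition at $(\beta_s)_c$. For $\mu_q<\mu\le\sqrt{2F}\mu_q$ and $\beta_s<0$, we obtain the exact energy only in the London limit. For a negative $g$ factor, (III) is unchanged, but the boundary in (I) is only bracketed. Reversing $B_0$ in Eq.~(\ref{sdw}), and using the lower end of Eq.~(\ref{kap}), gives
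\[
(|\mu|-\mu_q)_+^2\ \le\ \frac{F^2(\beta_s)_c}{\mu_0}\ \le\
\left(|\mu|-\frac F{F+1}\mu_q\right)_+^2 .
\]

To summarize, for a positive $g$ factor the competition between BEF and the Meissner effect is decided by the ratio $\mu/\mu_q$, for every integer spin. (i) If $\mu\le\mu_q$, the Meissner effect removes the BEF window completely. (ii) If $\mu>\mu_q$, a nonuniform magnetized state persists up to exactly $\beta_s=\mu_0(\mu-\mu_q)^2/F^2$. (iii) In the London limit the uniform ferromagnet remains optimal up to $\mu=\sqrt{2F}\mu_q$, and beyond that point a helix gives the ground state energy.

\end{document}
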